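\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eqdist}{\overset{\mathrm{d}}{=}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\bX}{\bar{X}}
\newcommand{\bY}{\bar{Y}}
\newcommand{\bZ}{\bar{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[A Short Proof of the Common Image Coupling Theorem]{A Short Proof of the Coupling Theorem\\ for Markov Chains with a Common Image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crane, Holroyd and Russell proved that two homogeneous Markov chains on countable state spaces, whose images have the law of one and the same homogeneous Markov chain, can be coupled as a homogeneous Markov chain in such a way that the images agree and the two chains are conditionally independent given the image trajectory. We give a proof of about a page. We start from the conditionally independent coupling and compute its finite-dimensional distributions exactly, using only the Markov property and the uniqueness of densities. No approximation or passage to a limit is involved.

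The computation also recovers the explicit transition matrix of the coupling, identifies the eigenvector appearing in it as an inner product of two likelihood ratios, and proves the stationary version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{thm}[Homogeneous coupling {\cite[Theorem 1]{CHR}}]\label{thm:main}
Let $A,B,C$ be countable sets, and let maps $f:A\to C$ and $g:B\to C$ act on sequences coordinatewise. Let $\bX,\bY,\bZ$ be homogeneous Markov chains on $A,B,C$, indexed by $t\ge0$, whose laws satisfy
\[
 f(\bX)\eqdist \bZ\eqdist g(\bY).
\]
Then there are processes $X\eqdist\bX$ and $Y\eqdist\bY$ on one probability space such that
\begin{enumerate}
\item[(i)] $f(X_t)=g(Y_t)=:Z_t$ for every $t$;
\item[(ii)] $X$ and $Y$ are conditionally independent given the whole process $Z$;
\item[(iii)] the pair $(X_t,Y_t)_t$ is a homogeneous Markov chain.
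\end{enumerate}
\end{thm}

This theorem is due to Crane, Holroyd and Russell~\cite{CHR}. Our contribution is a short proof, which is given in full in Section~\ref{sec:proof}.

\begin{remark}
Each chain comes with one fixed initial distribution, and nothing is assumed about the images of chains started in other ways. There is no assumption of irreducibility, recurrence or full support.
\end{remark}

\begin{remark}
A coupling satisfying (i) and (ii) exists for general reasons and is unique in law, so the content of the theorem is (iii). The proof in~\cite{CHR} goes in the other direction: it builds a Markov chain by a limiting procedure, and then establishes the marginal laws and (ii). We verify (iii) directly.
\end{remark}

The same computation gives the following variants, also from~\cite{CHR}.

\begin{thm}[Stationary coupling]\label{thm:stat}
Theorem~\ref{thm:main} holds for stationary chains $\bX,\bY,\bZ$ indexed by $t\in\mathbb{Z}$, and in that case $(X_t,Y_t)_{t\in\mathbb{Z}}$ is stationary.
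\end{thm}

\begin{cor}[Multiple and inhomogeneous chains]\label{cor:var}
Theorem~\ref{thm:main} extends to any finite number of chains with a common image chain, with joint conditional independence in~\textup{(ii)}. It also remains true when the word `homogeneous' is deleted from both the hypothesis and the conclusion.
\end{cor}

Throughout, $P_X,P_Y,P_Z$ are the transition matrices of $\bX,\bY,\bZ$, and $\alpha_X,\alpha_Y,\alpha_Z$ are their laws at time $0$. We delete from $A$ and $B$ all states that are almost surely never visited, which does not affect any of the laws.

\subsection*{The construction}

The coupling is governed by three families of probability measures on the space $\Omega=C^{\{1,2,\dots\}}$ of \textbf{futures} of the image process:
\begin{itemize}
\item $\mu_a$, the law of $(f(\bX_1),f(\bX_2),\dots)$ when $\bX$ is started from $a$;
\item $\nu_b$, the law of $(g(\bY_1),g(\bY_2),\dots)$ when $\bY$ is started from $b$;
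\item $\lambda_c$, the law of $(\bZ_1,\bZ_2,\dots)$ when $\bZ$ is started from $c$.
\end{itemize}
Let $\Delta=\{(a,b):f(a)=g(b)\}$. For $(a,b)$ and $(a',b')$ in $\Delta$, write $c$ and $c'$ for their images in $C$. We will see that $\mu_a$ and $\nu_b$ have bounded densities $h_a$ and $k_b$ with respect to $\lambda_c$. Put
\begin{equation}\label{eq:phi}
 \varphi(a,b)=\int_\Omega h_a k_b\,d\lambda_c .
\end{equation}
The set $\Delta'=\{\varphi>0\}$ thus consists of the pairs in $\Delta$ for which $\mu_a$ and $\nu_b$ are not mutually singular. As in~\cite{CHR}, define a matrix $R$ on $\Delta$ by
\[
 R\bigl((a,b),(a',b')\bigr)=\frac{P_X(a,a')P_Y(b,b')}{P_Z(c,c')},
\]
where a fraction with denominator $0$ is read as $0$. The next statement, which is not needed for Theorem~\ref{thm:main}, recovers the explicit description of the coupling given there.

\begin{prop}[Explicit form]\label{prop:explicit}
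We have $\varphi=\lim_{m\to\infty}R^m\mathbf{1}$ pointwise, and $R\varphi=\varphi$. The chain $(X,Y)$ takes values in $\Delta'$, with initial distribution and stochastic transition matrix
\[
 \alpha(a,b)=\frac{\alpha_X(a)\alpha_Y(b)}{\alpha_Z(c)}\,\varphi(a,b),
 \qquad
 P(w,w')=R(w,w')\,\frac{\varphi(w')}{\varphi(w)} .
\]
\end{prop}

\subsection*{Organisation of the paper}

Section~\ref{sec:earlier} describes earlier work, and none of the proofs depends on it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the other three statements in Section~\ref{sec:variants}. Section~\ref{sec:examples} contains two examples.

\section{Lumpings and conditionally independent couplings}\label{sec:earlier}

A map such as $f$ in Theorem~\ref{thm:main} is called a \textbf{weak lumping}. It is a \textbf{strong lumping} if $\mu_a=\lambda_{f(a)}$ for every $a$, in which case $h_a=1$ and $\varphi\equiv1$. When both maps are strong lumpings, the existence of a Markov coupling follows from work of Edalat~\cite{Edalat}.

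The only earlier proof of the general case that we know is in~\cite[\S6]{CHR}. It introduces couplings whose images agree up to time $m$, and lets $m\to\infty$ by martingale convergence. This requires a lemma ruling out loss of mass in the limit, and auxiliary initial distributions of full support. Stochasticity, the marginal laws and conditional independence are then checked in turn. None of these steps is needed below. Our formula~\eqref{eq:fdd} occurs in~\cite[\S6.4]{CHR} as a consequence of that construction, and an expression for $\varphi$ through conditional probabilities, closely related to~\eqref{eq:phi}, occurs in~\cite[\S6.6]{CHR}.

The coupling defined by (i) and (ii) is classical; in ergodic theory it is the \emph{relatively independent joining}~\cite{delaRue}. Starting from it is considered in~\cite[Remark~6]{CHR}, but set aside because the Markov property appeared hard to reach that way. That remark also reports a direct proof in Russell's thesis~\cite{Russell} when the law of the trajectory $\bZ$ has countable support. Our proof carries out the direct approach in general, with densities on $\Omega$ in place of probabilities of single trajectories.

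Two ideas in the argument have precedents. The density $h_a$ is a normalised, infinite-horizon form of the backward variable for hidden Markov models~\cite{Baum}; see~\cite{vanHandel} for chains conditioned on an entire observation sequence. Also, the factorisation in~\eqref{eq:fdd} has the same shape as the one behind a known rule for finite-valued random variables (see Studen\'y~\cite{Studeny}):
\[
 U\perp V,\quad U\perp V\mid S,\quad U\perp V\mid T,\quad S\perp T\mid(U,V)
 \quad\Longrightarrow\quad U\perp V\mid (S,T).
\]
In this analogy $U$ and $V$ are the past and future of $Z$ given $Z_t$, while $S=X_t$ and $T=Y_t$.

\section{Proof of main result}\label{sec:proof}

We define the coupling by (i) and (ii), find the conditional probability given $Z$ of an initial segment of each chain, and multiply.

Call $x=(x_0,\dots,x_t)$ a \textbf{history} of $\bX$ if $p_X(x):=\Prob(\bX_{\le t}=x)>0$, and define $p_Y$, $p_Z$ and histories of $\bY,\bZ$ likewise. Every state of $A$ or $B$ ends some history, and the image of a history is a history of $\bZ$. Juxtaposition of sequences denotes concatenation.

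\subsection{Definition of the coupling}\label{ss:def}

The path spaces are Polish, so there are regular conditional laws $K(\zeta,\cdot)$ of $\bX$ given $f(\bX)=\zeta$, and $L(\zeta,\cdot)$ of $\bY$ given $g(\bY)=\zeta$ \cite[Theorem~6.3]{Kallenberg}. Sample $Z\eqdist\bZ$, and given $Z=\zeta$ sample $(X,Y)$ from
\[
 \Prob(\,\cdot\mid Z=\zeta):=K(\zeta,\cdot)\otimes L(\zeta,\cdot).
\]
Then $(X,Z)\eqdist(\bX,f(\bX))$ and $(Y,Z)\eqdist(\bY,g(\bY))$. So the marginals are correct, (i) holds once a null set is discarded, and (ii) holds by definition.

Let $z=(z_0,\dots,z_t)$ be a history of $\bZ$ ending at $c$. By the Markov property of $Z$, for every event $E\subseteq\{Z_{\le t}=z\}$ and measurable $G\subseteq\Omega$,
\begin{equation}\label{eq:dis}
 \Prob(E,\ Z_{>t}\in G)=p_Z(z)\int_G\Prob(E\mid Z=z\omega)\,\lambda_c(d\omega).
\end{equation}

\subsection{Conditioning on the image}

\begin{lem}\label{lem:key}
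Let $a\in A$ and $c=f(a)$. Then $\mu_a$ has a bounded density $h_a$ with respect to $\lambda_c$. For every history $x=(x_0,\dots,x_t)$ of $\bX$ ending at $a$, with image $z=f(x)$, we have
\begin{equation}\label{eq:key}
 \Prob(X_{\le t}=x\mid Z=z\omega)=\frac{p_X(x)}{p_Z(z)}\,h_a(\omega)
 \qquad\text{for $\lambda_c$-a.e.\ $\omega$.}
\end{equation}
The same holds for $Y$, with the density $k_b$ of $\nu_b$ with respect to $\lambda_{g(b)}$.
\end{lem}

\begin{proof}
Take $E=\{X_{\le t}=x\}$ in~\eqref{eq:dis}. By the Markov property of $X$, the left side is $p_X(x)\mu_a(G)$. As $G$ is arbitrary, the bounded function
\[
 \omega\longmapsto\frac{p_Z(z)}{p_X(x)}\,\Prob(X_{\le t}=x\mid Z=z\omega)
\]
is a density of $\mu_a$ with respect to $\lambda_c$. These two measures depend only on $a$, and any two densities agree $\lambda_c$-a.e. So all histories ending at $a$, of whatever length, give the same function $h_a$ up to null sets.
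\end{proof}

\subsection{The coupling is a homogeneous Markov chain}\label{ss:markov}

Let $x$ and $y$ be histories of $\bX$ and $\bY$ with the same image $z$, ending at time $t$ in $a$ and $b$. Take $E=\{X_{\le t}=x,\,Y_{\le t}=y\}$ and $G=\Omega$ in~\eqref{eq:dis}. By (ii), the integrand is the product of~\eqref{eq:key} and its counterpart for $Y$. Hence, with $\varphi(a,b)=\int h_ak_b\,d\lambda_c<\infty$ as in~\eqref{eq:phi},
\begin{equation}\label{eq:fdd}
 \Prob(X_{\le t}=x,\ Y_{\le t}=y)=\frac{p_X(x)\,p_Y(y)}{p_Z(z)}\,\varphi(a,b).
\end{equation}
Every pair $(x,y)$ of positive probability is of the above kind; fix such a pair. If $f(a')=g(b')=c'$ and $P_X(a,a')P_Y(b,b')>0$, then $xa'$ and $yb'$ are histories with image $zc'$. Dividing~\eqref{eq:fdd} for $(xa',yb')$ by~\eqref{eq:fdd} for $(x,y)$ gives
\begin{multline}\label{eq:trans}
 \Prob(X_{t+1}=a',\ Y_{t+1}=b'\mid X_{\le t}=x,\ Y_{\le t}=y)\\
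 =\frac{P_X(a,a')P_Y(b,b')}{P_Z(c,c')}\cdot\frac{\varphi(a',b')}{\varphi(a,b)} .
\end{multline}
For all other $(a',b')$ this conditional probability is $0$. It therefore depends only on $(a,b)$ and $(a',b')$, and not on $t$ or the earlier states. This is (iii), and Theorem~\ref{thm:main} is proved.\qed

\section{Variants and corollaries}\label{sec:variants}

\subsection{The explicit form}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
By~\eqref{eq:fdd} the chain stays in $\Delta'$ and has initial law $\alpha$, and by~\eqref{eq:trans} its transition probabilities are given by $P$. Stochasticity of $P$ on all of $\Delta'$ will follow from $R\varphi=\varphi$.

Fix $(a,b)\in\Delta$, and let $P_Z(c,c')>0$. Write $c'G=\{c'\omega:\omega\in G\}$ for $G\subseteq\Omega$. Conditioning on the first step gives
\[
 \mu_a(c'G)=\sum_{a'\in f^{-1}(c')}P_X(a,a')\mu_{a'}(G),
 \qquad \lambda_c(c'G)=P_Z(c,c')\lambda_{c'}(G).
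\]
By uniqueness of densities, for $\lambda_{c'}$-a.e.\ $\omega$,
\[
 h_a(c'\omega)=\sum_{a'\in f^{-1}(c')}\frac{P_X(a,a')}{P_Z(c,c')}\,h_{a'}(\omega).
\]
Multiply this by the corresponding identity for $k_b$, integrate against the measure $P_Z(c,c')\lambda_{c'}$, and sum over $c'$. All terms are non-negative, and the result is $\varphi(a,b)=(R\varphi)(a,b)$.

For the limit formula, let $[u]\subseteq\Omega$ be the cylinder determined by $u\in C^m$, and let $\mathcal{F}_m$ be the $\sigma$-algebra generated by these cylinders. Expand $R^m$ as a sum over paths, and group the paths by their image $u$. With conditional expectations taken under $\lambda_c$, this gives
\[
 (R^m\mathbf{1})(a,b)=\sum_{u:\,\lambda_c[u]>0}\frac{\mu_a[u]\,\nu_b[u]}{\lambda_c[u]}
 =\int\mathbb{E}(h_a\mid\mathcal{F}_m)\,\mathbb{E}(k_b\mid\mathcal{F}_m)\,d\lambda_c .
\]
The two factors converge boundedly and $\lambda_c$-a.e.\ to $h_a$ and $k_b$ by L\'evy's upward theorem, so the integral tends to $\varphi(a,b)$.
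\end{proof}

\subsection{The stationary case}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Define $(X,Y,Z)$ as in Section~\ref{ss:def}, on two-sided path spaces. Its law is determined by (ii) and the laws of $(X,Z)$ and $(Y,Z)$. The shifted triple has these same properties, so $(X,Y)$ is stationary.

The chains $\bX,\bY,\bZ$ satisfy the hypotheses of Theorem~\ref{thm:main} when run from time $0$ either forwards or backwards. Mark the objects belonging to the backward chains by $\rev$. Let $x=(x_s,\dots,x_t)$ have $p_X(x):=\Prob(X_{[s,t]}=x)>0$, and put $z=f(x)$. The two sequences $(Z_{s-1},Z_{s-2},\dots)$ and $(Z_{t+1},Z_{t+2},\dots)$ have joint law $\lambda^\rev_{z_s}\otimes\lambda_{z_t}$ given $Z_{[s,t]}=z$, and joint law $\mu^\rev_{x_s}\otimes\mu_{x_t}$ given $X_{[s,t]}=x$. The latter measure has density $h^\rev_{x_s}(\omega^-)h_{x_t}(\omega^+)$ with respect to the former, so the proof of Lemma~\ref{lem:key} gives~\eqref{eq:key} with this product in place of $h_a(\omega)$. The same applies to a segment $y$ of $Y$ with image $z$. Multiplying and integrating, we obtain
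\[
 \Prob(X_{[s,t]}=x,\ Y_{[s,t]}=y)=\varphi^\rev(x_s,y_s)\,\frac{p_X(x)\,p_Y(y)}{p_Z(z)}\,\varphi(x_t,y_t).
\]
Dividing consecutive instances as in Section~\ref{ss:markov} shows that $(X,Y)$ is Markov, again with transition probabilities~\eqref{eq:trans}. The case $s=t$ gives its stationary distribution.
\end{proof}

\subsection{Multiple and inhomogeneous chains}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
Given $n$ chains, sample them independently conditionally on $Z$. Let $x^1,\dots,x^n$ be histories with common image $z$, ending at $a_1,\dots,a_n$. Multiplying $n$ instances of~\eqref{eq:key} shows that their joint probability is
\[
 p_Z(z)^{1-n}\prod_{i=1}^n p_{X^i}(x^i)\int\prod_{i=1}^n h^{i}_{a_i}\,d\lambda_c ,
\]
where $h^i$ denotes the densities for the $i$th chain. Now divide as before. For inhomogeneous chains, follow~\cite{CHR}: apply the homogeneous result to the space-time chains $(\bX_t,t)$, $(\bY_t,t)$, $(\bZ_t,t)$, and drop the deterministic time coordinate.
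\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Biased random walks]
As in~\cite[Example~4]{CHR}, let $\bX$ and $\bY$ be simple random walks on $\mathbb{Z}$ from $0$ that step up with probability $p\in(1/2,1)$, and let $f=g=|\cdot|$. Formula~\eqref{eq:phi} gives a quick derivation of the values of $\varphi$ stated there.

Fix $n\ge1$ and put $r=((1-p)/p)^n$. A path from $0$ to $-n$ is $r$ times as likely as its mirror image. Hence $|\bX|$ is Markov, with $\lambda_n=(\mu_n+r\mu_{-n})/(1+r)$. Let $H\subseteq\Omega$ be the set of futures that visit $0$. We have $\mu_{-n}(H)=1$, and reflection up to the first visit to $0$ shows that $\mu_n=r\mu_{-n}$ on $H$. Therefore
\[
 h_n=(1+r)\bigl(1-\tfrac12\mathbf{1}_H\bigr),\qquad h_{-n}=\frac{1+r}{2r}\,\mathbf{1}_H .
\]
Since $\varphi(a,b)=\int h_a\,d\mu_b$ here, we find
\[
 \varphi(n,n)=\frac{(1+r)(2-r)}{2},\quad
 \varphi(n,-n)=\frac{1+r}{2},\quad
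 \varphi(-n,-n)=\frac{1+r}{2r}.
\]
\end{example}

\begin{example}[Quasistationary chains]
We have omitted the quasistationary variant~\cite[Corollary~4]{CHR}, because its final assertion, on conditional independence, fails as stated. To see this, add killing to~\cite[Example~2]{CHR}. Let $(\varepsilon_t)_{t\ge-1}$ be independent fair bits, and let $\tau\ge1$ be an independent geometric time. For $t<\tau$ put $\bX_t=(\varepsilon_{t-1},\varepsilon_t,\varepsilon_{t+1})$ and $\bZ_t=\varepsilon_t$, and send both chains to absorbing states at time $\tau$. Let $\bY\eqdist\bX$, with the same map. All three chains are quasistationary.

Consider the unique coupling satisfying (i) and (ii). The first bits of $X_0$ and $Y_0$ agree with probability $1/2$, since $\varepsilon_{-1}$ is independent of $\bZ$. Given survival to time $1$, the first bits of $X_1$ and $Y_1$ both equal $Z_0$. So this coupling is not quasistationary. The example does not affect the other assertions of that corollary.
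\end{example}

\begin{thebibliography}{9}

\bibitem{Baum}
L.~E. Baum, T.~Petrie, G.~Soules and N.~Weiss.
\newblock A maximization technique occurring in the statistical analysis of probabilistic functions of Markov chains.
\newblock \emph{Ann. Math. Statist.}, 41:164--171, 1970.

\bibitem{CHR}
E.~T. Crane, A.~E. Holroyd and E.~G. Russell.
\newblock Coupling Markov chains with a common image chain.
\newblock arXiv:2604.12853, version dated 17 April 2026.

\bibitem{delaRue}
T.~de~la Rue.
\newblock An introduction to joinings in ergodic theory.
\newblock \emph{Discrete Contin. Dyn. Syst.}, 15:121--142, 2006.

\bibitem{Edalat}
A.~Edalat.
\newblock Semi-pullbacks and bisimulation in categories of Markov processes.
\newblock \emph{Math. Structures Comput. Sci.}, 9:523--543, 1999.

\bibitem{Kallenberg}
O.~Kallenberg.
\newblock \emph{Foundations of Modern Probability}.
\newblock Springer, second edition, 2002.

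\bibitem{Russell}
E.~G. Russell.
\newblock PhD thesis, 2025. Cited as reported in \cite[Remark~6]{CHR}.

\bibitem{Studeny}
M.~Studen\'y.
\newblock \emph{Probabilistic Conditional Independence Structures}.
\newblock Springer, 2005.

\bibitem{vanHandel}
R.~van Handel.
\newblock The stability of conditional Markov processes and Markov chains in random environments.
\newblock \emph{Ann. Probab.}, 37:1876--1925, 2009.

\end{thebibliography}

\end{document}
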